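\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\CJ}{\Crit'(f)}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tB}{\widetilde B}
\newcommand{\Ecrit}{E_{\mathrm{crit}}(f)}
\newcommand{\orb}{\overline{\mathcal O_f^+(x)}}

\title{\Large\bfseries A short proof that exceptional sets of rational maps\\ are absolute winning}
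\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational map that is backward contracting and expanding away from critical points. Ji proved that the points whose orbits stay away from a given point of the Julia set $J(f)$ form an absolute winning subset of $J(f)$. We give a short proof from the definitions and Koebe's classical theorems. At each turn Alice deletes one ball, centred at a preimage of lowest order near Bob's ball. A first entry argument then shows that the orbit of the outcome stays away from the target. The proof also applies to interval maps.

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 37F10, 37E05, 11J83.

\noindent{\it Keywords}: Julia set, absolute game, exceptional set, backward contraction.
\end{abstract}

\section{Introduction}

Consider a rational map $f:\CC\to\CC$ with $\deg f\ge2$ and Julia set $J(f)$. Denote the forward orbit of a point $x$ by $\mathcal O_f^+(x)=\{f^n(x):n\ge0\}$. The {\it exceptional set} of a point $y\in J(f)$ is
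\[
 E(f,y)=\{x\in J(f):y\notin\orb\}.
\]
Ji~\cite{Ji} recently showed that $E(f,y)$ is absolute winning on $J(f)$, in the sense of McMullen~\cite{McM}, when $f$ satisfies the weak hyperbolicity assumptions of Rivera-Letelier and Shen~\cite{RLS}. The purpose of this paper is to give an elementary proof of this theorem.

Schmidt's game~\cite{Schmidt} has long been used to study nondense orbits. Tseng~\cite{Tseng} applied it to expanding circle maps. Absolute winning was obtained by Wu~\cite{Wu} for conformal expanding maps, and by Duvall~\cite{Duvall} and Ji~\cite{JiLSV} for intermittent interval maps. The Hausdorff dimension of exceptional sets of rational maps was studied by Abercrombie and Nair~\cite{AN} and by Campos and Gelfert~\cite{CG}.

The proof in~\cite{Ji} counts pull-backs of comparable diameter in order to win the potential game, and passes to the absolute game by a theorem of Fishman, Simmons and Urba\'nski~\cite{FSU}. To deal with the critical points it imports three results from~\cite{RLS}: polynomial shrinking of pull-backs, the existence of nice couples with large moduli, and the fact that the nonconical points have Hausdorff dimension zero.

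We need none of these. We measure the size of a preimage of the target by its distance to the other preimages of the same or lower order. With this notion of size the preimages are separated by definition. There is then nothing to count, and for {\it every} rational map Alice can keep the outcome badly approximable by deleting one ball per turn. The hypotheses on $f$ are used only after the game is over, to show that the orbit of a badly approximable point stays away from the target.

Several ingredients are borrowed. Alice's strategy is a variant of the usual one for separated resonant points, found in Schmidt~\cite{Schmidt}, Dani~\cite{Dani}, McMullen~\cite{McM} and Mayeda and Merrill~\cite{MM}, and axiomatized by Weil~\cite{Weil}. The plan of avoiding the critical points first and then using uniform expansion is Ji's. The univalence of pull-backs at a first entry time goes back to Rivera-Letelier~\cite{RL} and also appears as \cite[Lemma~4.5]{Ji}. We prove what we use of each.

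\subsection{Notation}

Distances, diameters and derivatives on $\CC$ refer to the spherical metric $d$, normalized so that $\diam\CC=\pi$, and $B(x,r)$ is the open ball. Let $\Crit(f)$ be the set of critical points, $\ell_c$ the local degree at $c\in\Crit(f)$, and $\CJ=\Crit(f)\cap J(f)$. The components of $f^{-n}(V)$ are the {\it pull-backs} of $V$ by $f^n$. An {\it inverse branch} of $f^n$ on a ball is a holomorphic map $\phi$ on that ball with $f^n\circ\phi=\mathrm{id}$.

For a critical point $c$, let $\tB(c,\delta)$ be the pull-back of $B(f(c),\delta)$ by $f$ that contains $c$. The local form of $f$ at its critical points gives $a_0,a_1>0$ with
\begin{equation}\label{eq:local}
 B(c,a_0\delta^{1/\ell_c})\subset\tB(c,\delta)\subset B(c,a_1\delta^{1/\ell_c})
 \qquad(c\in\Crit(f),\ \delta\text{ small}).
\end{equation}

\begin{defi}\label{def:away}
The map $f$ is {\it uniformly expanding} on a compact forward invariant set $K$ if $|Df^n|\ge C\lambda^n$ on $K$ for all $n\ge0$, with constants $C>0$ and $\lambda>1$. It is {\it expanding away from critical points} if this holds for every compact forward invariant set $K\subset J(f)\setminus\CJ$.
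\end{defi}

This is equivalent to \cite[Definition~1.1]{Ji}, since such a set $K$ consists of points whose orbits avoid the neighbourhood $\CC\setminus K$ of $\CJ$.

\begin{defi}\label{def:bc}
The map $f$ is {\it backward contracting} if to each $r>1$ corresponds $\delta_0(r)>0$ with the following property. If $0<\delta<\delta_0(r)$, $c\in\CJ$, $n\ge0$, and $Q$ is a pull-back of $\tB(c,r\delta)$ by $f^n$ with $\dist(Q,f(\Crit(f)))\le\delta$, then $\diam(Q)<\delta$.
\end{defi}

Both conditions hold, for instance, if $f$ has no neutral periodic points and $\sum_n|Df^n(f(c))|^{-1}$ converges for all $c\in\CJ$; see \cite[Fact~1.3]{Ji} for references.

\subsection{Statement of results}

The main theorem is the following.

\begin{theoalph}[{Ji \cite[Theorem~A]{Ji}}]\label{thm:main}
If a rational map $f$ of degree at least two is backward contracting and expanding away from critical points, then for every $y\in J(f)$ the set $E(f,y)$ is absolute winning on $J(f)$.
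\end{theoalph}

In~\cite{Ji} it is also assumed that $f$ has no neutral periodic points and that $\CJ\ne\varnothing$. These assumptions play no role below. Now put
\[
 \Ecrit=\{x\in J(f):\orb\cap\CJ=\varnothing\}.
\]
For this set our argument removes the expansion hypothesis from \cite[Proposition~4.1]{Ji}.

\begin{theoalph}\label{thm:crit}
If a rational map $f$ of degree at least two is backward contracting, then $\Ecrit$ is absolute winning on $J(f)$.
\end{theoalph}

Section~\ref{sec:prelim} contains Alice's strategy and a form of Koebe's theorem. Sections~\ref{sec:expanding} and~\ref{sec:critical} each contain one first entry argument, and Theorems~\ref{thm:main} and~\ref{thm:crit} are deduced at the end of Section~\ref{sec:critical}. Section~\ref{sec:interval}, which is not needed for them, treats interval maps.

\section{Preliminaries}\label{sec:prelim}

\subsection{The absolute game}

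We use the same rules as \cite{Ji}, which come from \cite{McM,BHNS}. Let $(X,d)$ be a complete metric space, write $\overline B_X(x,r)$ for its closed balls, and fix $\beta\in(0,1)$. Bob opens with a ball $B_0$. At turn $i\ge0$, given Bob's ball $B_i=\overline B_X(b_i,r_i)$, Alice deletes a closed ball $A_i$ of radius at most $\beta r_i$. Bob's reply must satisfy
\[
 d(b_i,b_{i+1})+r_{i+1}\le r_i,\qquad r_{i+1}\ge\beta r_i,\qquad B_{i+1}\cap A_i=\varnothing.
\]
If Bob has no legal reply, or if $r_i\not\to0$, Alice is declared the winner. In the remaining case the balls $B_i$ shrink to a point, the {\it outcome}, and Alice wins for a set $S\subset X$ if the outcome lies in $S$. The set $S$ is {\it absolute winning} on $X$ if she has a winning strategy for every $\beta\in(0,1)$.

A set containing an absolute winning set is clearly absolute winning. So is the intersection of two absolute winning sets. Indeed, $B_0,B_2,\dots$ and $B_1,B_3,\dots$ obey the rules with parameter $\beta^2$, so Alice can follow a $\beta^2$-strategy for one set at even turns and for the other at odd turns.

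\subsection{Badly approximable points}

Let $Z_0\subset Z_1\subset\cdots$ be finite subsets of $X$.

\begin{defi}\label{def:bad}
A point $x\in X$ is {\it badly approximable} by $(Z_n)$ if there is $\epsilon>0$ such that, for all $n\ge0$, $p\in Z_n$ and $0<t\le1$,
\begin{equation}\label{eq:bad}
 Z_n\cap B(p,t)=\{p\}\quad\Longrightarrow\quad d(x,p)\ge\epsilon t.
\end{equation}
\end{defi}

\begin{prop}\label{prop:game}
The set of points badly approximable by $(Z_n)$ is absolute winning on $X$.
\end{prop}

\begin{proof}
At turn $i$, Alice finds the least $m$ for which $Z_m$ meets $2B_i:=\overline B_X(b_i,2r_i)$. She picks $p_i\in Z_m\cap2B_i$ and deletes $A_i=\overline B_X(p_i,\beta r_i)$. If there is no such $m$, she plays arbitrarily.

Suppose that $r_i\to0$, and let $x$ be the outcome. Let $Z_n\cap B(p,t)=\{p\}$ with $0<t\le1$, and let $i$ be the first turn with $4r_i<t$. Either $i=0$ or $r_i\ge\beta r_{i-1}\ge\beta t/4$, so in both cases
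\[
 r_i\ge\min\{r_0,\beta/4\}\,t.
\]
Assume that $d(x,p)\le\beta r_i$. Since $x\in B_i$, we get $p\in2B_i$. As $\diam(2B_i)\le4r_i<t$, no other point of $Z_n$ lies in $2B_i$. Hence $p_i=p$ and $x\in A_i$, which is impossible because $x\in B_{i+1}$. Thus $d(x,p)>\beta r_i$, and \eqref{eq:bad} holds with $\epsilon=\beta\min\{r_0,\beta/4\}$.
\end{proof}

\subsection{Isolating branches}

Let $f$ be any rational map of degree at least two, and let $Z\subset J(f)$ be finite. We take $X=J(f)$ and
\[
 Z_n=\bigcup_{k=0}^nf^{-k}(Z),
\]
and write $\Bad(Z)$ for the set of points badly approximable by $(Z_n)$. It is absolute winning on $J(f)$ by Proposition~\ref{prop:game}.

The next lemma is a standard spherical form of Koebe's theorem; compare \cite[Section~2.4]{PRL}. We derive it from the growth and one-quarter theorems~\cite[Chapter~1]{Pom}. Together they say that a univalent function $g:\{|w|<1\}\to\mathbb C$ omitting a value $q\in\mathbb C$ satisfies
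\begin{equation}\label{eq:classical}
 |g(w)-g(0)|\le\frac{4|w|}{(1-|w|)^2}\,|q-g(0)|.
\end{equation}

\begin{lemm}\label{lem:koebe}
There are $R_0,C_0>0$ with the following property. If $\phi$ is an inverse branch of an iterate of $f$ on $B(z,R)$, where $z\in Z$ and $R<R_0$, then for some $t\in(0,1]$ and all $\eta\in(0,1/2]$,
\begin{equation}\label{eq:koebe}
 B(\phi(z),t)\subset\phi(B(z,R)),\qquad \phi(B(z,\eta R))\subset B(\phi(z),C_0\eta t).
\end{equation}
\end{lemm}

\begin{proof}
Fix a periodic orbit $P$ of period at least two that is disjoint from $Z$, and let $R_0=\dist(P,Z)$. Since $P$ is invariant, it is disjoint from $W=\phi(B(z,R))$. Put $p=\phi(z)$, let $q$ be a point of $\CC\setminus W$ nearest to $p$, and set $t=d(p,q)/\pi$. The first inclusion is then clear.

Let $\sigma$ be the chordal distance, so that $\sigma\le d\le\frac\pi2\sigma$, and let $\kappa>0$ be the chordal diameter of $P$. Some $v\in P$ has $\sigma(q,v)\ge\kappa/2$. Rotate the source of $\phi$ so that $z=0$, and its target so that $v=\infty$. Then $B(z,R)$ is the Euclidean disc of radius $\tan(R/2)$, and $\tan(\eta R/2)\le\eta\tan(R/2)$. So \eqref{eq:classical} gives $|u-p|<16\eta|q-p|$ for every $u\in\phi(B(z,\eta R))$. From the identity $\sigma(u,p)=\frac12|u-p|\,\sigma(u,\infty)\,\sigma(p,\infty)$ and the same identity for $q$, we get
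\[
 \frac{d(u,p)}{d(q,p)}\le\frac\pi2\,\frac{\sigma(u,p)}{\sigma(q,p)}
 =\frac\pi2\,\frac{|u-p|}{|q-p|}\,\frac{\sigma(u,v)}{\sigma(q,v)}<\frac{32\pi\eta}{\kappa}.
\]
The second inclusion follows with $C_0=32\pi^2/\kappa$.
\end{proof}

Call an inverse branch $\phi$ of $f^n$ on $B(z,R)$, $z\in Z$, {\it isolating} if $\phi(z)$ is the only point of $Z_n$ in its image.

\begin{coro}\label{cor:isolating}
For each $x\in\Bad(Z)$ there is $\eta\in(0,1/2]$ such that $x\notin\phi(B(z,\eta R))$ whenever $z\in Z$, $R<R_0$, and $\phi$ is an isolating branch on $B(z,R)$.
\end{coro}

\begin{proof}
Let $\epsilon$ be as in \eqref{eq:bad} and put $\eta=\min\{1/2,\epsilon/C_0\}$. The first inclusion in \eqref{eq:koebe} gives $Z_n\cap B(\phi(z),t)=\{\phi(z)\}$. Hence $d(x,\phi(z))\ge\epsilon t\ge C_0\eta t$, and the second inclusion gives the claim.
\end{proof}

\section{Uniform expansion and absolute winning}\label{sec:expanding}

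In this section $K\subset J(f)$ is a compact forward invariant set on which $f$ is uniformly expanding.

\begin{prop}\label{prop:expanding}
For every $y\in J(f)$ we have $K\cap\Bad(\{y\})\subset E(f,y)$.
\end{prop}

We first recall the standard construction of contracting inverse branches along $K$.

\begin{lemm}\label{lem:branches}
There are $\rho>0$, $C_1\ge1$ and $\mu\in(0,1)$ such that, for each $x\in K$ and $n\ge0$, some inverse branch $\phi$ of $f^n$ on $B(f^n(x),\rho)$ satisfies
\begin{equation}\label{eq:contract}
 d\bigl(f^k(\phi(\zeta)),f^k(x)\bigr)\le C_1\mu^{n-k}\,d(\zeta,f^n(x))
\end{equation}
for all $\zeta\in B(f^n(x),\rho)$ and $0\le k\le n$. In particular $\phi(f^n(x))=x$.
\end{lemm}

\begin{proof}
Let $C\le1$ and $\lambda>1$ be as in Definition~\ref{def:away}, and fix $\theta\in(1,\lambda)$. Since $Df$ has no zero on the compact set $K$, the inverse function theorem gives $\rho_1>0$ such that, for each $w\in K$, there is an inverse branch $g_w$ of $f$ on $B(f(w),\rho_1)$ with $g_w(f(w))=w$ and $|Dg_w|\le\theta/|Df(w)|$. Put $C_1=1/C$, $\mu=\theta/\lambda$ and $\rho=\rho_1/C_1$.

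Write $x_k=f^k(x)$. For $\zeta\in B(x_n,\rho)$, set $\zeta_n=\zeta$ and $\zeta_k=g_{x_k}(\zeta_{k+1})$. By downward induction on $k$, each $\zeta_k$ is defined and
\[
 d(\zeta_k,x_k)\le\frac{\theta^{n-k}}{|Df^{n-k}(x_k)|}\,d(\zeta,x_n)\le C_1\mu^{n-k}d(\zeta,x_n)<\rho_1.
\]
The map $\phi(\zeta)=\zeta_0$ is the required branch.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expanding}]
Suppose that $x\in K\cap\Bad(\{y\})$ and $y\in\orb$. Take $R_0$ and $\eta$ from Corollary~\ref{cor:isolating} with $Z=\{y\}$. Choose $N$ with $2C_1\mu^N\le\eta$, and then $R<\min\{R_0,\rho/2\}$ so small that
\begin{equation}\label{eq:noreturn}
 f^j(y)\notin B(y,R)\setminus\{y\}\qquad(0\le j\le N).
\end{equation}

Let $n\ge0$ be least with $f^n(x)\in B(y,\eta R)$. Since $B(y,R)\subset B(f^n(x),2R)$, the branch $\phi$ of Lemma~\ref{lem:branches} is defined on $B(y,R)$, and $x\in\phi(B(y,\eta R))$. By Corollary~\ref{cor:isolating}, its restriction to $B(y,R)$ is not isolating. So there are $\zeta\in B(y,R)\setminus\{y\}$ and $0\le k\le n$ with $f^k(\phi(\zeta))=y$. Then $f^{n-k}(y)=\zeta$, and \eqref{eq:noreturn} forces $n-k>N$. By \eqref{eq:contract},
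\[
 d(y,f^k(x))\le C_1\mu^{n-k}\,d(\zeta,f^n(x))<2C_1\mu^NR\le\eta R.
\]
As $k<n$, this contradicts the minimality of $n$.
\end{proof}

\section{Backward contraction and absolute winning}\label{sec:critical}

The argument for the critical points has the same shape, with backward contraction in place of \eqref{eq:contract}.

\begin{prop}\label{prop:critical}
If $f$ is backward contracting, then $\Bad(\CJ)\subset\Ecrit$.
\end{prop}

\begin{proof}
Suppose that $x\in\Bad(\CJ)$ and that $\orb$ meets $\CJ$. Take $R_0$ and $\eta$ from Corollary~\ref{cor:isolating} with $Z=\CJ$. Choose $r>1$ with $a_1\le\eta a_0r^{1/\ell_c}$ for all $c\in\Crit(f)$. For small $\delta<\delta_0(r)$, the radii $R_c=a_0(r\delta)^{1/\ell_c}$ satisfy, by \eqref{eq:local},
\begin{equation}\label{eq:scales}
 \tB(c,\delta)\subset B(c,\eta R_c)\subset B(c,R_c)\subset\tB(c,r\delta)\qquad(c\in\Crit(f)).
\end{equation}
Fix $\delta$ so small that, in addition, each $R_c$ is less than $R_0$, the balls $B(c,R_c)$ are pairwise disjoint, and those with $c\notin J(f)$ do not meet $J(f)$.

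Let $n\ge0$ be least such that $f^n(x)\in\tB(c,\delta)$ for some $c\in\Crit(f)$. Since $f^n(x)\in J(f)$, this $c$ lies in $\CJ$. For $0\le k\le n$, let $W_k$ be the pull-back of $B(c,R_c)$ by $f^{n-k}$ that contains $f^k(x)$. We claim that
\begin{equation}\label{eq:free}
 W_k\cap\Crit(f)=\varnothing\qquad(0\le k<n).
\end{equation}
Suppose that $k<n$ and that $W_k$ contains a critical point $c'$. By \eqref{eq:scales}, $f(W_k)$ lies in a pull-back $Q$ of $\tB(c,r\delta)$ by $f^{n-k-1}$. Since $Q$ contains the critical value $f(c')$, backward contraction gives $\diam(Q)<\delta$. Hence $f(W_k)\subset B(f(c'),\delta)$. As $W_k$ is connected and contains $c'$, it follows that $f^k(x)\in W_k\subset\tB(c',\delta)$. This contradicts the minimality of $n$, and proves \eqref{eq:free}.

Since $f^k(W_0)\subset W_k$, the proper map $f^n:W_0\to B(c,R_c)$ has no critical points. It is therefore a covering of a disc, and so a conformal isomorphism. Let $\phi$ be its inverse. By \eqref{eq:free}, $W_0$ contains no point of $f^{-k}(\CJ)$ with $k<n$. Its only point in $f^{-n}(\CJ)$ is $\phi(c)$, because $c$ is the only critical point in $B(c,R_c)$. Thus $\phi$ is isolating. But $x\in\phi(B(c,\eta R_c))$ by \eqref{eq:scales}, contrary to Corollary~\ref{cor:isolating}.
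\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Combine Propositions~\ref{prop:game} and~\ref{prop:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:game}, the set $S=\Bad(\CJ)\cap\Bad(\{y\})$ is absolute winning on $J(f)$. Let $x\in S$. By Proposition~\ref{prop:critical}, the compact forward invariant set $K=\orb$ is disjoint from $\CJ$, so $f$ is uniformly expanding on $K$. Proposition~\ref{prop:expanding} now gives $x\in E(f,y)$. Hence $E(f,y)$ contains $S$ and is absolute winning.
\end{proof}

\section{Interval maps}\label{sec:interval}

Let $I=[0,1]$. As in~\cite{Ji}, we consider topologically exact $C^1$ maps $f:I\to I$ with $f(\partial I)\subset\partial I$ whose periodic orbits are all hyperbolic repelling. We require that $\Crit(f)$ be a finite subset of $(0,1)$, that $f$ be $C^3$ elsewhere, and that each critical point $c$ be nonflat. The last condition means that $|\psi\circ f|=|\chi|^{\ell_c}$ near $c$, where $\ell_c>1$ and $\chi,\psi$ are $C^3$ local diffeomorphisms vanishing at $c$ and $f(c)$ respectively.

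All earlier definitions carry over with $J(f)=I$, the Euclidean metric, balls taken relative to $I$, and inverse branches that are diffeomorphisms onto their images. The inclusions \eqref{eq:local} still hold, and $f$ is expanding away from critical points by Ma\~n\'e's theorem~\cite{Mane}.

\begin{theoalph}[{Ji \cite[Theorem~C]{Ji}}]\label{thm:real}
If an interval map $f$ as above is backward contracting, then for every $y\in I$ the set $E(f,y)$ is absolute winning on $I$.
\end{theoalph}

\begin{proof}
The map $f$ is finite-to-one, so Proposition~\ref{prop:game} applies to the sets $Z_n$. It suffices to check that Propositions~\ref{prop:expanding} and~\ref{prop:critical} remain true.

The real Koebe principle \cite[Proposition~1]{BRSS} gives $R_0>0$ and $L\ge1$ such that every inverse branch $\phi$ of an iterate of $f$ on an interval $(z-R,z+R)\subset I$ with $R<R_0$ satisfies $|D\phi(u)|\le L|D\phi(v)|$ for $u,v\in B(z,R/2)$. Given a finite set $Z\subset(0,1)$, decrease $R_0$ so that $R_0<\dist(Z,\partial I)$. Then \eqref{eq:koebe} holds with $t=R|D\phi(z)|/(2L)$ and $C_0=2L^2$. So Corollary~\ref{cor:isolating} holds for such $Z$.

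In the proof of Proposition~\ref{prop:critical}, the inclusion $f(\partial I)\subset\partial I$ shows that $W_0$ is an open interval whose endpoints are sent by $f^n$ to $\partial B(c,R_c)$. By \eqref{eq:free}, $f^n$ maps it diffeomorphically onto $B(c,R_c)$. The rest of that proof is unchanged.

An interior point mapped into $\partial I$ is an extremum of $f$, hence critical. So near each noncritical point, $f$ is a diffeomorphism between relatively open subsets of $I$, and the proof of Lemma~\ref{lem:branches} applies. This gives Proposition~\ref{prop:expanding} for $y\in(0,1)$.

Finally, let $y\in\partial I$, $x\in K$ and $y\in\orb$. Whenever $|f^n(x)-y|<\rho$, the branch $\phi$ of Lemma~\ref{lem:branches} is defined at $y$. The point $\phi(y)$ is not critical for $f^n$, so it lies in $\partial I$. By \eqref{eq:contract}, $\dist(x,\partial I)\le C_1|f^n(x)-y|$, and the right side can be made arbitrarily small. Thus $x\in\partial I$, its orbit is finite, and $x$ is an iterated preimage of $y$. Taking $p=x$ and $t$ small in \eqref{eq:bad} shows that $x\notin\Bad(\{y\})$. So Proposition~\ref{prop:expanding} holds in this case too.
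\end{proof}

\end{document}
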